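\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\len}{\operatorname{len}}
\newcommand{\aro}{\text{around }}
\newcommand{\acr}{\text{across }}

\begin{document}
\title{A short proof of continuity in $\xi$ of the LQG metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kavvadias' theorem that the $\gamma$-LQG metric, normalized by a median, is continuous in probability in $\gamma\in(0,2)$ for the local uniform topology and tends to the Euclidean metric as $\gamma\to0$. All the metrics are kept on the probability space of one Gaussian free field, where they turn out to be relatively compact in $L^p$. Their limits are therefore automatically functions of the field. With one additional percolation argument, the method gives continuity at every $\xi>0$ in the lower semicontinuous topology, without the previously required hypothesis that the limit satisfies the triangle inequality. It also gives Kavvadias' theorem on the limit $\xi\to\infty$.
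\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $h$ be a whole-plane Gaussian free field (GFF) whose average on the unit circle is zero, and let $\xi>0$. Liouville first passage percolation assigns to a path the integral along it of $e^{\xi h^*_\epsilon}$, where $h^*_\epsilon$ is a heat kernel mollification of $h$. After rescaling, the resulting distances converge as $\epsilon\to0$ to the \emph{Liouville quantum gravity (LQG) metric} $D_h^\xi$.

The \emph{subcritical} parameters are $\xi(\gamma)=\gamma/d_\gamma$, where $\gamma\in(0,2)$ and $d_\gamma$ is the dimension of $\gamma$-LQG. For these the metric was constructed in \cite{DDDF,GM21}, and it induces the Euclidean topology. For general $\xi$ it was constructed in \cite{DGt,DGu}. It is then lower semicontinuous and may take the value $\infty$, so one uses the following notion of convergence.

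\begin{defn}\label{def:lsc}
Lower semicontinuous functions $F_n:\C^2\to[0,\infty]$ converge to $F$ in the \emph{lower semicontinuous topology} if, for every $x\in\C^2$,
\begin{enumerate}[(i)]
\item $F(x)\le\liminf F_n(x_n)$ for all sequences $x_n\to x$;
\item $F(x)=\lim F_n(x_n)$ for some sequence $x_n\to x$.
\end{enumerate}
\end{defn}

This is $\Gamma$-convergence, and the resulting space is compact and metrizable \cite[Chapters 8 and 10]{DM}.

Kavvadias \cite{K25} studied how $D_h^\xi$ depends on $\xi$. The purpose of this paper is to give simpler proofs of his results.

\subsection{Main results}
Let $\beta(\xi)$ be the median of $D^\xi_h(0,1)$, which is unique by Lemma~\ref{lem:median}. Put $\wh D_h^\xi=\beta(\xi)^{-1}D_h^\xi$. The principal result is \cite[Theorem 1.5]{K25}.

\begin{theorem}\label{thm:sub}
If $\gamma_n\to\gamma$ in $(0,2)$, then $\wh D_h^{\xi(\gamma_n)}\to\wh D_h^{\xi(\gamma)}$ in probability, locally uniformly on $\C\times\C$.
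\end{theorem}

For general $\xi$, \cite[Theorem 1.6]{K25} gives tightness and non-triviality, and identifies a subsequential limit provided that it satisfies the triangle inequality. The next theorem contains these assertions and removes the proviso.

\begin{theorem}\label{thm:gen}
If $\xi_n\to\xi$ in $(0,\infty)$, then $\wh D_h^{\xi_n}\to\wh D_h^{\xi}$ in probability in the lower semicontinuous topology.
\end{theorem}

The last two results concern the ends of the parameter range. They are \cite[Theorem 1.7]{K25} and a slightly stronger form of \cite[Theorem 1.9]{K25}.

\begin{theorem}\label{thm:zero}
If $\gamma_n\to0$, then $\wh D_h^{\xi(\gamma_n)}$ converges to the Euclidean metric in probability, locally uniformly on $\C\times\C$.
\end{theorem}

\begin{theorem}\label{thm:inf}
There is $\mathfrak p\in(0,1)$ with the following property. Let $\alpha(\xi)$ be a $\mathfrak p$-quantile of $D^\xi_h(\aro\A_{1,2}(0))$ and let $\xi_n\to\infty$. Then the metrics $(D_h^{\xi_n}/\alpha(\xi_n))^{1/\xi_n}$ are tight in the lower semicontinuous topology. Every subsequential limit in law is a.s.\ positive at all pairs of distinct points and finite at some such pair. If it satisfies the triangle inequality, it is a metric.
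\end{theorem}

The only earlier proofs that we know are those of \cite{K25}. The sequel \cite{K26} builds on them to prove local uniform convergence as $\gamma\to2$, which we do not reprove. As in \cite{K25}, limits are identified by the uniqueness theorem of \cite{GM21,DGu}. Apart from basic properties of the GFF, the metric and the exponents, we quote two estimates: the finiteness of a moment for each \emph{fixed} $\gamma$ (Proposition~\ref{prop:moment}) and, for Theorems~\ref{thm:gen} and~\ref{thm:inf} only, the near-independence of the GFF across scales (Lemma~\ref{lem:scales}). No result of \cite{K25,K26} is used.

\subsection{Outline}
The proof of Theorem~\ref{thm:sub} in \cite{K25} has three main parts. It reproves the multiscale estimates of \cite{DFGPS} uniformly in $\gamma$. It shows that a limit in law is a metric, using the FKG inequality and a zero-one law from \cite{DGZ}. It then uses the theory of local metrics \cite{GM20,Pf} to show that this limit is determined by $h$. Section~\ref{sec:sub} replaces these parts by three observations.
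\begin{itemize}
\item If we normalize by a \emph{moment} of the diameter of a square, scaling gives a uniform modulus of continuity in one line.
\item The gradient of a distance with respect to $h$ is the length measure of a geodesic. The modulus of continuity controls the logarithmic energy of this measure, and this gives compactness in $L^p$.
\item The zero set of a limit does not change when a bounded function is added to $h$. Kolmogorov's zero-one law and symmetry then show that it is the diagonal.
\end{itemize}
In Section~\ref{sec:id} we pass the axioms to the limit, which proves Theorems~\ref{thm:sub} and~\ref{thm:zero}. A reader interested only in these can stop there.

For general $\xi$, diameters may be infinite. Section~\ref{sec:cross} compares distances around and across annuli instead. It uses the quantile normalization of \cite{K25} and the squaring argument of \cite[Lemma 6.9]{DGZ}, for which \cite{K25} assumes the triangle inequality. The new point is that connections of vanishing length are independent of $h$. Two of them therefore touch at a typical point of $h$, where they can be joined by a short loop. Sections~\ref{sec:gen} and~\ref{sec:inf} deduce Theorems~\ref{thm:gen} and~\ref{thm:inf}.

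Several other ingredients have precedents. Lemma~\ref{lem:compact} is a version of the compactness criterion of Da Prato, Malliavin and Nualart \cite{DMN}; strong compactness of a different functional of a log-correlated field appears in \cite[Proposition 8.18]{ABK}. The gradient formula is an envelope argument, worked out for the subcritical metric by Cai \cite{Cai}. Controlling fluctuations through the time that a geodesic spends in small sets is central to \cite{DDDF,DGt}. The use of loops to join or shorten paths follows \cite{DGt,DGr,Pf}.

\subsection{Notation}
We write $B_r(z)$ for an open disc, $B_r=B_r(0)$, $\A_{r,s}(z)=B_s(z)\setminus\ol{B_r(z)}$ and $\Sq=(-\frac12,\frac12)^2$. An annulus \emph{surrounds} the points of its inner disc. For an annulus $A$, $D(\acr A)$ is the distance between its boundary circles, and $D(\aro A)$ is the infimum of the lengths of paths in $A$ separating them. We call such paths \emph{loops} of $A$. The internal distance $D(\cdot,\cdot;U)$ is the infimum of the lengths of connecting paths in $U$. The \emph{length measure} $\mu_P$ of a path $P$ is its occupation measure when it is parameterized by length, and $\mu(f)=\int f\,d\mu$. Constants $c,C$ never depend on $n$, and subsequences are not relabelled.

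\section{Preliminaries}

\subsection{Gaussian free fields}
The field $h$ has covariance $\log\frac{(|x|\vee1)(|y|\vee1)}{|x-y|}$. Its average on $\partial B_r(z)$ is denoted by $h_r(z)$. For a similarity $\phi(z)=\lambda z+b$, the field $h^\phi=h\circ\phi-h_{|\lambda|}(b)$ has the law of $h$. The covariance formula shows that if $B_{|\lambda|}(b)\subseteq B_1$, then
\begin{equation}\label{eq:indep}
h_{|\lambda|}(b)\text{ has variance }\log(1/|\lambda|)\text{ and is independent of }h^\phi|_{B_1}.
\end{equation}

We expand $h=\sum_{i\ge1}a_if_i$. Here the $a_i$ are i.i.d.\ standard Gaussians, and the $f_i$ are smooth, constant near $\infty$, and orthonormal for $\frac1{2\pi}\int\nabla f\cdot\nabla g$. By Kolmogorov's zero-one law, a function of $h$ that is unchanged by adding finite linear combinations of the $f_i$ is a.s.\ constant.

Call a function $F$ of $h$ \emph{regular} if a.s.\ each map $t\mapsto F(h+tf_i)$ is locally Lipschitz. Its derivative $\partial_iF$ at $t=0$ then exists a.s., by Fubini's theorem.

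\begin{lemma}\label{lem:compact}
Let $K\subseteq\C$ be compact and let $(F_n)$ be regular and bounded in $L^2$. Let $M_{n,k}\geq 0$ be random variables with $\sum_{k\ge0}\sup_n\E M_{n,k}<\infty$. Suppose that for each $n$ there is a.s.\ a finite measure $\mu$ on $K$ such that
\[
\partial_iF_n=\mu(f_i)\quad\text{for all }i,\qquad \mu(K)\,\mu(B_{2^{-k}}(x))\le M_{n,k}\quad\text{for all }x\in\C,\ k\ge0 .
\]
Then $(F_n)$ has a subsequence that converges in $L^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on $\partial B_r$, where $r=2^{-k}$, and let $g=\log(1/|\cdot|)$. Then $g-g*\sigma=\log_+(r/|\cdot|)\ge0$, and hence $g*\sigma*\sigma\le g*\sigma$. Bessel's inequality for the potential $g*(\mu-\mu*\sigma)$ gives
\begin{align*}
\sum_i(\mu-\mu*\sigma)(f_i)^2&\le\iint(g-2g*\sigma+g*\sigma*\sigma)(x-y)\,d\mu(x)d\mu(y)\\
&\le\iint\log_+\frac r{|x-y|}\,d\mu(x)d\mu(y)\le\sum_{j\ge k}M_{n,j}.
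\end{align*}
Put $\delta_{N,k}=\sup_{x\in K}\sum_{i>N}(f_i*\sigma)(x)^2$. The full series equals the continuous function $\operatorname{Var}h_r(x)$, so $\delta_{N,k}\to0$ as $N\to\infty$ by Dini's theorem. By Cauchy--Schwarz, $\sum_{i>N}(\mu*\sigma)(f_i)^2\le\delta_{N,k}\,\mu(K)^2\le C\delta_{N,k}M_{n,0}$. Therefore
\[
\epsilon_N:=\sup_n\E\sum_{i>N}(\partial_iF_n)^2\le C\delta_{N,k}+2\sum_{j\ge k}\sup_n\E M_{n,j}\quad\text{for every }k.
\]
It follows that $\epsilon_0<\infty$ and $\epsilon_N\to0$.

Expand $F_n=\sum_\nu c_{n,\nu}H_\nu(a_1,a_2,\dots)$ in orthonormal Hermite polynomials. Gaussian integration by parts gives $\E(\partial_iF_n)^2=\sum_\nu\nu_ic_{n,\nu}^2$. So the terms involving some $a_i$ with $i>N$ have total squared norm at most $\epsilon_N$, and the terms of degree greater than $N$ have total squared norm at most $\epsilon_0/N$. Only finitely many terms remain. Hence $(F_n)$ is totally bounded in $L^2$.
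\end{proof}

\subsection{LQG metrics}
Let $Q(\xi)$ be the exponent of \cite[Proposition 1.1]{DGt}. It is positive, continuous and non-increasing, and $Q(\xi(\gamma))=2/\gamma+\gamma/2$. The function $d_\gamma>2$ is continuous and tends to $2$ as $\gamma\to0$ \cite[Theorem 1.2]{DGd}.

\begin{defn}
An \emph{LQG metric with parameter $\xi$} is a measurable map $g\mapsto D_g$ from distributions to lower semicontinuous metrics on $\C$, possibly taking the value $\infty$, with the following properties whenever $g$ is a whole-plane GFF plus a random continuous function.
\begin{enumerate}[(I)]
\item \textbf{Length space.} A.s.\ $D_g$ is a length metric.
\item \textbf{Locality.} For each open $U$, $D_g(\cdot,\cdot;U)$ is a.s.\ a function of $g|_U$.
\item \textbf{Weyl scaling.} A.s., for all continuous $f$, $D_{g+f}=e^{\xi f}\cdot D_g$. The right side is the infimum of $\mu_P(e^{\xi f})$ over connecting paths $P$ of finite $D_g$-length.
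\item \textbf{Coordinate change.} For each $r>0$ and $z\in\C$, a.s.\ $D_g(r\cdot+z,r\cdot+z)=D_{g(r\cdot+z)+Q(\xi)\log r}$.
\item \textbf{Finiteness.} A.s.\ $D_g(K_1,K_2;U)<\infty$ for each \emph{admissible triple}, meaning that $U$ is open and connected and $K_1,K_2\subseteq U$ are disjoint, compact, connected and not singletons.
\end{enumerate}
\end{defn}

\begin{theorem}[{\cite[Theorem 1.2]{GM21}, \cite[Theorem 1.8]{DGu}}]\label{thm:unique}
$D^\xi$ is an LQG metric with parameter $\xi$. Any other one a.s.\ agrees with a deterministic positive multiple of $D^\xi$.
\end{theorem}

The Euclidean metric is continuous with respect to $D_h^\xi$ \cite[Proposition 1.10]{Pf}. Distances between fixed distinct points and around fixed annuli a.s.\ lie in $(0,\infty)$ \cite{DGt,DGu}. The metric is also covariant under rotations \cite[Proposition 1.9]{DGu}. Thus for each similarity $\phi(z)=\lambda z+b$, a.s.
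\begin{equation}\label{eq:scale}
D^\xi_h(\phi(u),\phi(v);\phi(U))=|\lambda|^{\xi Q(\xi)}e^{\xi h_{|\lambda|}(b)}D^\xi_{h^\phi}(u,v;U).
\end{equation}

\begin{proposition}[{\cite[Proposition 3.10]{DFGPS}}]\label{prop:moment}
For each $\gamma\in(0,2)$ and $0<p<4d_\gamma/\gamma^2$, the diameter of $\Sq$ for $D_h^{\xi(\gamma)}(\cdot,\cdot;\Sq)$ has a finite $p$th moment.
\end{proposition}

The reference uses $(0,1)^2$. Translating the square multiplies the diameter by a lognormal variable, which is harmless by H\"older's inequality.

\begin{lemma}\label{lem:grad}
Let $D$ be a deterministic multiple of $D^\xi_h$. Let $L<\infty$ be the infimum of the $D$-lengths of the paths joining two fixed sets within a fixed bounded set. Then $L$ is regular. Almost surely, any weak limit $\mu$ of the length measures of a minimizing sequence has mass $L$ and satisfies $\partial_iL=\xi\mu(f_i)$ for all $i$.
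\end{lemma}

\begin{proof}
Adding $tf_i$ changes lengths by a factor of at most $e^{\xi|t|\|f_i\|_\infty}$, so $L$ is regular. Testing with the minimizing sequence gives $L(h+tf_i)\le\mu(e^{\xi tf_i})$ for all real $t$, with equality at $t=0$. The two derivatives at $0$ therefore agree.
\end{proof}

\section{Tightness: Subcritical case}\label{sec:sub}

In this section $\gamma_n\in(0,2)$ tends to $\gamma\in[0,2)$. Put $\xi_n=\xi(\gamma_n)$, $Q_n=Q(\xi_n)$ and $\xi=\lim\xi_n$. The numbers $\xi_nQ_n=(2+\gamma_n^2/2)/d_{\gamma_n}$ have a limit $\kappa>0$, and $\kappa=1$ if $\gamma=0$. We prove the following almost sure form of tightness.

\begin{proposition}\label{prop:sub}
There are constants $c_n>0$ and a subsequence along which $D_n=c_nD_h^{\xi_n}$ a.s.\ converges locally uniformly to a metric $D$. For each open square $S$, the internal metrics $D_n(\cdot,\cdot;S)$ a.s.\ converge uniformly to a bounded metric. Moreover, a.s.
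\begin{equation}\label{eq:proper}
\lim_{R\to\infty}\liminf_{n\to\infty}D_n(B_r,\partial B_R)=\infty\quad\text{for all }r>0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Moment bound for diameters.}
Take $p=2/\xi$ if $\gamma>0$, and $p=4$ if $\gamma=0$. Then $p\geq2$, and $p\kappa-p^2\xi^2/2$ equals $2Q(\xi)-2$ or $4$ respectively, so it exceeds $2$. After discarding finitely many $n$, there is thus $\chi>0$ such that
\[
p<4d_{\gamma_n}/\gamma_n^2\quad\text{and}\quad p\xi_nQ_n-p^2\xi_n^2/2\ge2+p\chi\quad\text{for all }n.
\]
Let $X_n(S)$ be the diameter of $S$ for $D_n(\cdot,\cdot;S)$. By Proposition~\ref{prop:moment} we can choose $c_n$ so that $\E X_n(\Sq)^p=1$.

Divide $\Sq$ into $4^k$ open squares $S=z+2^{-k}\Sq$, and let $W_{n,k}$ be the largest of their diameters $X_n(S)$. Each disc $B_{2^{-k}}(z)$ lies in $B_1$. So \eqref{eq:indep} and \eqref{eq:scale} give
\begin{equation}\label{eq:W}
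\E W_{n,k}^p\le4^k\,2^{-k(p\xi_nQ_n-p^2\xi_n^2/2)}\le2^{-p\chi k}.
\end{equation}
The function $d_n=D_n(\cdot,\cdot;\Sq)$ is continuous on $\Sq^2$. Two points at Euclidean distance less than $2^{-k}$ lie in the closures of two of the small squares, and these closures meet in $\Sq$. Hence
\begin{equation}\label{eq:mod}
d_n(u,v)\le2W_{n,k}\quad\text{whenever }|u-v|<2^{-k}.
\end{equation}

\emph{Step 2. Compactness in $L^p$.}
Fix $u,v\in\Sq$ and apply Lemma~\ref{lem:grad} to $L=d_n(u,v)$. By \eqref{eq:mod}, a path from $u$ to $v$ in $\Sq$ of length $L+\eta$ spends time at most $4W_{n,k}+\eta$ in any disc of radius $2^{-k}$. So $\mu(B_{2^{-k}}(x))\le4W_{n,k}$. The derivatives of $F_n=d_n(u,v)^{p/2}$ are represented by the measure $\frac p2\xi_nL^{p/2-1}\mu$. Lemma~\ref{lem:compact} applies with
\[
M_{n,k}=CX_n(\Sq)^{p-1}W_{n,k},
\]
since $\E M_{n,k}\le C2^{-\chi k}$ by H\"older's inequality and \eqref{eq:W}.

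By diagonal extraction, $d_n(u,v)$ converges in $L^p$ for all rational $u,v\in\Sq$. Comparing each point with the center of its small square and using \eqref{eq:W}, we get
\[
\limsup_{m,n\to\infty}\Big\|\sup_{\Sq^2}|d_n-d_m|\Big\|_{L^p}\le4\cdot2^{-\chi k}\quad\text{for every }k.
\]
Thus $d_n$ converges in the uniform norm to a continuous pseudometric $d$, in $L^p$ and, along a further subsequence, a.s. In particular $\E(\sup d)^p=1$.

\emph{Step 3. The limit is a metric.}
For compact $K,K'\subseteq\Sq$, the event $\{d_n(K,K')\to0\}$ is unchanged when a bounded continuous function is added to $h$. So $\p[d(K,K')=0]\in\{0,1\}$.

Suppose that $d$ vanishes somewhere off the diagonal with positive probability. Then $d(K,K')=0$ a.s.\ for some disjoint closed squares $K,K'$. Subdivide them repeatedly, each time keeping a pair with this property. By continuity we obtain deterministic points $x\ne y$ with $d(x,y)=0$ a.s.

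If $|u-v|$ is at most a small constant times $\operatorname{dist}(u,\partial\Sq)$, the similarity $\phi$ taking $(x,y)$ to $(u,v)$ maps $\Sq$ into $\Sq$. By \eqref{eq:scale}, $d_n(u,v)\le D_n(u,v;\phi(\Sq))\to0$ a.s. Apply this to all such rational pairs. The triangle inequality and continuity then give $d\equiv0$, which contradicts $\E(\sup d)^p=1$.

\emph{Step 4. The whole plane.}
Since $h^\phi$ has the law of $h$, \eqref{eq:scale} transfers the convergence to every square, along the same subsequence. In particular $D_n(\acr\A_{R/8,R/4}(0))$ converges a.s.\ to $R^\kappa e^{\xi h_R(0)}\Delta_R$, where $\Delta_R>0$ has a law independent of $R$. As $\operatorname{Var}h_R(0)=\log R$ for $R\geq1$, this tends to $\infty$ in probability. Monotonicity in $R$ gives \eqref{eq:proper}.

On $B_r^2$ the metrics $D_n\le D_n(\cdot,\cdot;2r\Sq)$ are bounded uniformly in $n$. By \eqref{eq:proper}, they coincide there with $D_n(\cdot,\cdot;R\Sq)$ for some random integer $R$ and all large $n$. So they converge uniformly on $B_r^2$ to a metric.
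\end{proof}

\section{Identifying the limit: Subcritical case}\label{sec:id}

\subsection{The limit satisfies the axioms}
We state the next criterion for all $\xi$, so that it can be used again in Section~\ref{sec:gen}. For locally uniform limits, condition (b) is trivial and Step 3 of the proof is not needed.

\begin{proposition}\label{prop:id}
Let $\xi_n\to\xi\in(0,\infty)$ and $c_n>0$. Suppose that $D_n=c_nD_h^{\xi_n}$ a.s.\ converges to $D$ in the lower semicontinuous topology, and that the following hold.
\begin{enumerate}[(a)]
\item A.s.\ $D(z,w)>0$ for all $z\ne w$, and \eqref{eq:proper} holds.
\item A.s.\ there is an infinite set $\mathcal N$ of indices with the following property. For all $z\in\C$ and $\epsilon,L>0$ there is $\delta\in(0,\epsilon)$ such that, for all large $n\in\mathcal N$, any two paths from $B_\delta(z)$ to $\C\setminus\ol{B_\epsilon(z)}$ of $D_n$-length less than $L$ are at $D_n$-distance less than $\epsilon$.
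\item For each admissible triple, a.s.\ $\liminf_nD_n(K_1,K_2;U)<\infty$.
\end{enumerate}
Then a.s.\ $D=cD_h^\xi$ for a deterministic $c>0$.
\end{proposition}

\begin{proof}
Steps 1--3 concern a fixed realization. Let $K$ be compact and $\epsilon>0$. By (a) and Definition~\ref{def:lsc}(i), there is $\eta>0$ such that $D_n(x,y)\geq\eta$ whenever $x\in K$, $|x-y|=\epsilon$ and $n$ is large. Thus for large $n$,
\begin{equation}\label{eq:small}
\text{paths meeting $K$ of $D_n$-length less than $\eta$ have Euclidean diameter at most $2\epsilon$.}
\end{equation}

\emph{Step 1. $D$ is a length metric.}
Let $z_0,\dots,z_m$ satisfy $0<D(z_{j-1},z_j)<\infty$. Definition~\ref{def:lsc}(ii) provides paths $P_{n,j}$ whose endpoints tend to $z_{j-1},z_j$ and whose $D_n$-lengths tend to $D(z_{j-1},z_j)$. By (b), $D_n(P_{n,j},P_{n,j+1})\to0$ along $\mathcal N$. So these paths can be linked into a single path at an extra cost $o(1)$. The case $m=2$ gives the triangle inequality, and hence $D$ is a metric. The case $m=1$ and \eqref{eq:small} show that the Euclidean metric is continuous with respect to $D$.

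Next let $P_n:[0,1]\to\C$ be paths in a fixed compact set, with constant $D_n$-speeds tending to $L<\infty$. By \eqref{eq:small} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $P$. By Definition~\ref{def:lsc}(i), $D(P(s),P(t))\le L|s-t|$. Hence, along this subsequence,
\begin{equation}\label{eq:lower}
\mu_P(e^{\xi f})\le\lim_n\mu_{P_n}(e^{\xi_nf})\quad\text{for all continuous }f,
\end{equation}
where the length measures refer to $D$ and $D_n$ respectively. This applies to the paths $P_{n,1}$, which stay bounded by \eqref{eq:proper}. So $D$ is a length metric.

\emph{Step 2. Approximation of paths.}
Let $P$ be a path of finite $D$-length, $V$ a neighborhood of $P$, $f$ a continuous function and $\epsilon>0$. Apply the linking construction to a fine partition of $P$. By \eqref{eq:small}, the pieces and the links have small Euclidean diameter. We obtain paths $P_n\subseteq V$, for large $n\in\mathcal N$, whose endpoints tend to those of $P$ and which satisfy
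\begin{equation}\label{eq:upper}
\limsup_{n\in\mathcal N}\mu_{P_n}(e^{\xi_nf})\le\mu_P(e^{\xi f})+\epsilon.
\end{equation}

\emph{Step 3. $e^{\xi f}\cdot D$ is lower semicontinuous.}
By Step 2 with $f=0$ and lower semicontinuity, (b) holds for $D$ as well, with distance at most $\epsilon$. Let $P_k$ be paths from $z_k\to z$ to $w_k\to w\ne z$, with $\mu_{P_k}(e^{\xi f})$ bounded. Their initial pieces $P_k'$, stopped on leaving $B_{|z-w|/2}(z)$, have bounded $D$-length. As $D$ is lower semicontinuous, $z$ is at finite distance from some other point. So there are arbitrarily short paths from $z$ to other points. Applying (b) to such a path and $P'_k$ shows that $D(z,P_k)\to0$. Likewise $D(w,P_k)\to0$. Short paths from $z$ or $w$ stay in a bounded set, so $(e^{\xi f}\cdot D)(z,w)\le\liminf_k\mu_{P_k}(e^{\xi f})$.

\emph{Step 4. Conclusion of the proof.}
For a distribution $g$ and an open set $U$, define
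\[
\Phi^U_g(z,w)=\inf_{V\Subset U}\ \lim_{r\to0}\ \liminf_{n\to\infty}\ c_nD_g^{\xi_n}(B_r(z),B_r(w);V),\qquad z,w\in U.
\]
Countably many open sets $V$ suffice, so this is measurable in $g$. Weyl scaling for $D_n$, together with \eqref{eq:lower} and \eqref{eq:upper}, shows that a.s.
\begin{equation}\label{eq:Phi}
\Phi^U_{h+f}=(e^{\xi f}\cdot D)(\cdot,\cdot;U)\quad\text{for all continuous $f$ and all open $U$.}
\end{equation}
We claim that $g\mapsto\Phi_g^\C$ is an LQG metric. Its values outside the class of fields in \eqref{eq:Phi} are immaterial. Axioms I and III follow from \eqref{eq:Phi}. The same formula shows that the internal metric on $U$ is $\Phi^U_g$, which is a function of $g|_U$ by Axiom II for the $D^{\xi_n}$. Axiom IV passes to the limit because $r^{\xi_n(Q(\xi_n)-Q(\xi))}\to1$. Axiom V follows from \eqref{eq:lower} and (c), applied in a connected $V\Subset U$. Since $\Phi_h^\C=D$, Theorem~\ref{thm:unique} finishes the proof.
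\end{proof}

\subsection{The limit is the $\gamma$-LQG metric}
\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:zero}]
It suffices to find, in any subsequence, a further one along which the asserted convergence holds a.s. Take $D_n\to D$ from Proposition~\ref{prop:sub}.

Suppose that $\gamma>0$. Condition (a) is part of Proposition~\ref{prop:sub}. Condition (b) holds because $B_\delta(z)$ has $D_n$-diameter less than $\epsilon$ for small $\delta$ and large $n$. For (c), join $K_1$ to $K_2$ by a finite chain of overlapping squares in $U$. Hence $D=cD_h^\xi$.

Suppose that $\gamma=0$. Adding a bounded continuous $f$ to $h$ changes $D_n$ by a factor of at most $e^{\xi_n\|f\|_\infty}\to1$. By the zero-one law, $D$ is deterministic. Letting $n\to\infty$ in \eqref{eq:scale} gives $D(b,b+\lambda)=|\lambda|D(0,1)$. So $D$ is a positive multiple of the Euclidean metric.

In both cases $D(0,1)$ has a unique median $m>0$, by Lemma~\ref{lem:median} or trivially. The medians $m_n$ of $D_n(0,1)$ therefore tend to $m$. Thus $\wh D_h^{\xi_n}=D_n/m_n\to D/m$, which is the asserted limit.
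\end{proof}

\section{Tightness: General case}\label{sec:cross}

Fix $\mathfrak p\in(\mathfrak p_0,1)$, where $\mathfrak p_0$ is the universal constant of Lemma~\ref{lem:scales} below, and define $\alpha(\xi)$ as in Theorem~\ref{thm:inf}. From now on $\xi_n\to\xi\in(0,\infty]$, and
\[
\xi_*=\inf_n\xi_n,\qquad Q_n=Q(\xi_n)\in(0,Q(\xi_*)],\qquad D_n=D_h^{\xi_n}/\alpha(\xi_n).
\]
For any of our notions of distance we write $T_n(\cdots)=D_n(\cdots)^{1/\xi_n}$. Adding $f$ to $h$ changes $T_n$ by a factor of at most $e^{\|f\|_\infty}$. If one $D_n$-distance is at most the sum of $m$ others, its $T_n$-value is at most $m^{1/\xi_*}$ times the largest of theirs. This section proves the following two bounds.

\begin{proposition}\label{prop:up}
For each admissible triple there are $c,C>0$ such that $\p[T_n(K_1,K_2;U)>t]\le Ct^{-c}$ for all $n$ and $t>0$. The same holds for $T_n(\acr A)$ and $T_n(\aro A)$, for each annulus $A$.
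\end{proposition}

\begin{proposition}\label{prop:low}
For each annulus $A$, $\lim_{\epsilon\to0}\limsup_n\p[T_n(\acr A)\le\epsilon]=0$.
\end{proposition}

\subsection{Estimates for the distance between sets}
Set
\[
r_k=8^{-k},\quad A_k(z)=\A_{r_k,2r_k}(z),\quad I_N=\{N+1,\dots,2N\},\quad\mathcal Z_N=r_{2N+1}\Z^2\cap B_N.
\]
Let $x_N$ be a point of $\mathcal Z_N$ nearest to $x$. If $N>|x|+1$, then $B_{r_{2N+1}}(x)$ is surrounded by all the annuli $A_k(x_N)$ with $k\in I_N$.

\begin{lemma}\label{lem:scales}
There are universal constants $\mathfrak p_0<1$ and $C$ such that the following holds. Let $E_k(z)$ be events of probability at least $\mathfrak p_0$, each determined by $h|_{\A_{r_k/2,3r_k}(z)}$ modulo additive constants. Then with probability at least $1-C2^{-N}$, for every $z\in\mathcal Z_N$, the event $E_k(z)$ occurs for at least half of the $k\in I_N$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{GM20}, for any $a>0$ the probability of failure at a given $z$ is at most $Ce^{-aN}$ once $\mathfrak p_0$ is close enough to $1$. Take $a=20$ and sum over $z$.
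\end{proof}

By \eqref{eq:scale}, locality and Weyl scaling, the lemma applies to the events
\begin{equation}\label{eq:good}
T_n(\aro A_k(z))\le r_k^{Q_n}e^{h_{r_k}(z)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
We chain loops as in \cite[Section 3.1]{DFGPS}. Fix a path $\pi$ from $K_1$ to $K_2$ in $U$. Let $N$ be large and work on the event of Lemma~\ref{lem:scales}. For each $z\in\mathcal Z_N$ and $k\in I_N$ satisfying \eqref{eq:good}, choose a loop $\Lambda$ of $A_k(z)$ of length at most $2e^{\xi_nh_{r_k}(z)}$. Let $O$ be the component of $\C\setminus\Lambda$ containing $z$. These sets cover $\pi$, and we take a minimal subcover.

If two members $O,O'$ overlap, their loops meet. Indeed, neither member contains the other, so $\Lambda'$ meets $O$ and $\Lambda$ meets $O'$. If the loops were disjoint, we would have $\Lambda'\subseteq O$ and $\Lambda\subseteq O'$, and the bounded set $O\cup O'$ would have empty boundary.

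The selected loops thus have a connected union. For large $N$ it lies in $U$ and meets $K_1$ and $K_2$. Consequently
\[
T_n(K_1,K_2;U)\le(2N|\mathcal Z_N|)^{1/\xi_*}\sum_{z\in\mathcal Z_N,\,k\in I_N}e^{h_{r_k}(z)}.
\]
The right side has mean at most $e^{CN}$. Hence $\p[T_n(K_1,K_2;U)>e^{(C+1)N}]\le e^{-N}+C2^{-N}$, which is the first claim. Distances across annuli are a special case. A loop of $A$ can be assembled from crossings of finitely many thin rectangles arranged in a ring.
\end{proof}

\subsection{Distances across annuli are positive}
To treat $\xi=\infty$, where $Q_n\to0$, together with finite $\xi$, we use the following fact.

\begin{lemma}\label{lem:bm}
For each fixed $x$, a.s.\ $\liminf_{N}\max_{k\in I_N}h_{r_k}(x_N)=-\infty$.
\end{lemma}

\begin{proof}
The Gaussians $h_{r_k}(x_N)-h_{r_k}(x)$, $k\in I_N$, have bounded variance. By Borel--Cantelli they are a.s.\ $o(\sqrt N)$, uniformly in $k$. The process $h_{e^{-t}}(x)-h_1(x)$ is a Brownian motion. So $\liminf_NN^{-1/2}\max_{k\in I_N}h_{r_k}(x)$ is a.s.\ constant, by the zero-one law. By Brownian scaling and Fatou's lemma, it is at most $-1$ with positive probability.
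\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Consider the countably many variables $T_n(\aro A')$ and $T_n(K,K';U)$, where $A'$ has rational center and radii, $K,K'$ are finite unions of closed dyadic squares, and $U$ is a finite union of open rectangles with dyadic corners. Any subsequence has a further one along which they converge in law in $[0,\infty]$, jointly with the $a_i$ and the $h_{r_k}(z)$ for rational $z$. Denote the limits by $T(\cdots)$, and let $\omega$ record which of them vanish.

By covering the boundary circles of $A$ with small squares, it suffices to prove that $T(K,K';U)>0$ a.s.\ whenever $K,K'$ are disjoint squares inside a square $U$.

\emph{Step 1. Independence properties of $\omega$.}
Let $Y_n$ be the sum of finitely many of our variables and let $Y$ be its limit. For a finite sum $f=\sum t_if_i$, put $M=\exp\sum(t_ia_i-t_i^2/2)$. By the Cameron--Martin formula,
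\[
\E[Me^{-sY_n(h)}]=\E[e^{-sY_n(h+f)}],\qquad s>0.
\]
The right side lies between the two numbers $\E\exp(-se^{\pm\|f\|_\infty}Y_n)$. Letting $n\to\infty$ and then $s\to\infty$ gives $\E[M1_{Y=0}]=\p[Y=0]$. The events $\{Y=0\}$ form a $\pi$-system generating $\sigma(\omega)$. By uniqueness of Laplace transforms, \emph{$\omega$ is independent of $h$}.

Next let $V,V'$ be bounded open sets with disjoint closures. The Markov property, applied in disjoint neighborhoods of these closures, gives a random bounded continuous function $\mathfrak h$ such that $(h-\mathfrak h)|_V$ and $(h-\mathfrak h)|_{V'}$ are independent. By locality, the internal metrics of $h-\mathfrak h$ on $V$ and $V'$ are independent. Subtracting $\mathfrak h$ changes $T_n$ by a factor of at most $e^{\|\mathfrak h\|_\infty}$, which does not depend on $n$. The same double limit shows that \emph{the parts of $\omega$ concerning paths in $V$ and paths in $V'$ are independent}.

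\emph{Step 2. Short loops.}
Apply Lemma~\ref{lem:scales} to \eqref{eq:good}, pass to the limit, and use Borel--Cantelli. Almost surely, for all large $N$, every $z\in\mathcal Z_N$ has some $k\in I_N$ with $T(\aro A_k(z))\le e^{h_{r_k}(z)}$. By Step 1, Lemma~\ref{lem:bm} also holds for any point $x$ that is a function of $\omega$. For such a point, a.s.
\begin{equation}\label{eq:short}
x\text{ is surrounded by rational annuli $A'_j$ with }\operatorname{diam}A'_j\to0\text{ and }T(\aro A'_j)\to0.
\end{equation}

\emph{Step 3. A zero-one law.}
Fix disjoint squares $K,K'\subseteq U$ and put $q(U)=\p[T(K,K';U)>0]$. We show that
\begin{equation}\label{eq:square}
q(U')\le q(U)^2\quad\text{for every square }U'\Supset U\text{ with dyadic corners}.
\end{equation}
Let $\mathcal C_j$ be the family of closed dyadic squares $S$ of side $2^{-j}$ with $T(K,S;U)=0$, and let $C_j$ be their union. Define $\mathcal C_j'$ and $C_j'$ from $K'$ in the same way. The compact sets $C_j\supseteq K$ and $C_j'\supseteq K'$ decrease with $j$.

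Suppose that $\bigcap_j(C_j\cap C_j')$ is non-empty, and let $x\in\ol U$ be its lexicographically first point. This is a function of $\omega$, so \eqref{eq:short} holds. Any small annulus $A'$ surrounding $x$ also surrounds some $S\in\mathcal C_j$ and $S'\in\mathcal C_j'$ for large $j$. The union of $K$ and a path from $K$ to $S$ is connected and crosses $A'$, so it meets every loop of $A'$. The same is true for $K'$. Thus
\[
T(K,K';U')\le3^{1/\xi_*}\max\{T(K,S;U),\,T(K',S';U),\,T(\aro A')\},
\]
and \eqref{eq:short} gives $T(K,K';U')=0$. We conclude that
\begin{equation}\label{eq:far}
q(U')\le\lim_{j\to\infty}\p[\operatorname{dist}(C_j,C_j')>2^{2-j}].
\end{equation}

Fix a large $j$ and a possible value $\mathbf c$ of $\mathcal C_j$. Let $V$ be the open $\ell^\infty$-neighborhood of $\bigcup\mathbf c$ of radius $2^{-j}$. Let $F$ be the union of the dyadic squares of side $2^{-j}$ that meet $U$ and are not in $\mathbf c$. A path from $K$ in $U$ hits $F$ before it leaves $V$. Hence the quantities
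\[
T_n(K,F;U)\quad\text{and}\quad T_n(K,F\cup S;U),\quad S\in\mathbf c,
\]
do not change if $U$ is replaced by $U\cap V$. The event $\{\mathcal C_j=\mathbf c\}$ says that the limit of the first is positive and the limits of the others vanish. So it depends only on the part of $\omega$ in $V$.

By Step 1, $\{\mathcal C_j=\mathbf c\}$ and $\{\mathcal C_j'=\mathbf c'\}$ are therefore independent when $\bigcup\mathbf c$ and $\bigcup\mathbf c'$ are more than $2^{2-j}$ apart. In that case $\bigcup\mathbf c$ misses $K'$ and $\bigcup\mathbf c'$ misses $K$. Summing over such pairs bounds the probability in \eqref{eq:far} by
\[
\p[C_j\cap K'=\emptyset]\,\p[C_j'\cap K=\emptyset]\le q(U)^2 .
\]
This proves \eqref{eq:square}. Iterating it through arbitrarily many squares between $U$ and $U'$, we see that $q(U)<1$ implies $q(U')=0$.

\emph{Step 4. Conclusion of the proof.}
Suppose that $q(U)<1$. Subdivide $K$ and $K'$ repeatedly, each time keeping a pair with this property. The squares shrink to deterministic points $x\ne y$. By Step 3, $T_n(B_\epsilon(x),B_\epsilon(y);U')\to0$ in probability for every $\epsilon>0$.

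Choose equally spaced points $u_1,\dots,u_m,u_{m+1}=u_1$ on $\partial B_{3/2}$. If $m$ is large, the similarity taking $(x,y)$ to $(u_i,u_{i+1})$ maps $U'$ into $B_{1/4}(u_i)$. So \eqref{eq:scale} gives
\[
T_n(B_\epsilon(u_i),B_\epsilon(u_{i+1});B_{1/4}(u_i))\to0\quad\text{in probability, for every }\epsilon>0.
\]
Linking such paths by small loops surrounding the $u_i$ produces a closed path that winds once around $\A_{1,2}(0)$. By \eqref{eq:short} at the points $u_i$, we get $T(\aro\A_{1,2}(0))=0$ a.s. This is impossible, because $\p[T_n(\aro\A_{1,2}(0))\ge1]\ge1-\mathfrak p$ for all $n$.
\end{proof}

\section{Identifying the limit: General case}\label{sec:gen}

We now let $\xi<\infty$ and follow the plan of the subcritical proof. A comparison of distances around and across annuli takes the place of the modulus of continuity.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Again it suffices to prove a.s.\ convergence along a further subsequence of any given one. Call $A_k(z)$ \emph{good} if
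\[
D_n(\aro A_k(z))\le C_0D_n(\acr A_k(z)).
\]
Since $\mathfrak p>\mathfrak p_0$, Proposition~\ref{prop:low} and \eqref{eq:scale} let us fix $C_0$ so that this has probability at least $\mathfrak p_0$ for all large $n$. Let $G_{n,N}$ be the corresponding event of Lemma~\ref{lem:scales}, so that $\p[G_{n,N}^c]\le C2^{-N}$.

\emph{Step 1. Compactness in probability.}
Let $R$ be an integer and let $K,K'\subseteq B_R$ be disjoint closed rational discs, where we allow $K'=\emptyset$. Put $L_n=D_n(K,K'\cup\partial B_R)$. Let $P\subseteq\ol{B_R}$ join these sets and have length at most $L_n+\eta$. Take $N\ge N_0(K,K',R)$ and a good annulus $A_k(z)$ with $k\in I_N$.

Suppose that $P$ visits $B_{r_k}(z)$ at times $s<t$. Every loop of $A_k(z)$ meets the union of $K$ and the part of $P$ before $s$. It also meets the union of the target set and the part of $P$ after $t$. Near-minimality of $P$ gives $t-s\le D_n(\aro A_k(z))+\eta$. Since $P$ crosses $A_k(z)$, we obtain $\mu_P(B_{r_k}(z))\le C_0\mu_P(A_k(z))+\eta$. Hence
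\[
\mu_P(B_{r_k}(z))\le\theta\,\mu_P(B_{2r_k}(z))+\eta,\qquad\theta=C_0/(1+C_0)<1.
\]
Iterate over the good scales with $z=x_N$, and let $\eta\to0$. On $G_{n,N}$, the measure $\mu$ of Lemma~\ref{lem:grad} then satisfies $\mu(B_{r_{2N+1}}(x))\le\theta^{N/2}L_n$ for all $x$.

The derivatives of $F_n=1-e^{-L_n}$ are represented by $\xi_ne^{-L_n}\mu$, which has mass at most $\xi_n$. So Lemma~\ref{lem:compact} applies with $M_{n,k}=C(\theta^{N/2}+1_{G_{n,N}^c})$, where $N$ is the largest integer with $r_{2N+1}\ge2^{-k}$, and with $M_{n,k}=C$ if $N<N_0$. After diagonal extraction, all the variables $L_n$ converge a.s.\ in $[0,\infty]$.

\emph{Step 2. The limit is an LQG metric.}
By \eqref{eq:scale}, $D_n(\acr\A_{R,2R}(0))$ is $R^{\xi_nQ_n}e^{\xi_nh_R(0)}$ times a copy of $D_n(\acr\A_{1,2}(0))$. Since $Q(\xi)>0$, Proposition~\ref{prop:low} shows that $\lim_nD_n(K,\partial B_R)\to\infty$ in probability as $R\to\infty$. By monotonicity this holds a.s., which gives \eqref{eq:proper}.

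It follows that $D_n(K,K')$ converges a.s.\ for all disjoint closed rational discs. Therefore $D_n$ converges in the lower semicontinuous topology. For $z\ne w$, the limit $D(z,w)$ is the supremum of $\lim_nD_n(K,K')$ over discs having $z$ and $w$ in their respective interiors.

We check the remaining conditions of Proposition~\ref{prop:id}. If $z$ is inside and $w$ is outside a closed rational annulus $A$, then $D(z,w)\ge\limsup_nD_n(\acr A)$. This is a.s.\ positive by Proposition~\ref{prop:low}, which gives (a). Proposition~\ref{prop:up} and Fatou's lemma give (c).

Fatou's lemma also gives $\liminf_n\sum_N2^{N/2}1_{G_{n,N}^c}<\infty$ a.s. So there are a random $N_1$ and a random infinite set $\mathcal N$ such that $G_{n,N}$ holds for all $n\in\mathcal N$ and $N\ge N_1$. Given $z,\epsilon,L$, take $N$ large and $\delta=r_{2N+1}$. Two paths as in (b) both cross at least $N/2$ disjoint good annuli centered at $z_N$. One of these has distance across at most $2L/N$. Its distance around is at most $2C_0L/N<\epsilon$, and its loops meet both paths. This proves (b), and so $D=cD_h^\xi$.

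\emph{Step 3. The normalization.}
By the median argument at the end of Section~\ref{sec:id}, it remains to show that $D_n(0,1)\to D(0,1)$ in probability. Definition~\ref{def:lsc}(i) gives the lower bound. For $x\in\{0,1\}$ and $k\ge3$, set
\[
\Sigma_n(x,k)=\sum_{j\ge k}\Big(D_n(\aro\A_{2^{-j},2^{1-j}}(x))+D_n(\acr\A_{2^{-j-1},2^{1-j}}(x))\Big).
\]
The corresponding paths link up and accumulate at $x$. As $D_n$ is lower semicontinuous,
\[
D_n(0,1)\le D_n\big(\ol{B_{2^{-k}}(0)},\ol{B_{2^{-k}}(1)}\big)+\Sigma_n(0,k)+\Sigma_n(1,k).
\]
The limit of the first term on the right is at most $D(0,1)$. By \eqref{eq:scale}, Proposition~\ref{prop:up}, the Gaussian tail bound and $Q(\xi)>0$, the $j$th term of $\Sigma_n$ is at most $2^{-cj}$ outside an event of probability $C2^{-cj}$. So $\Sigma_n(x,k)\to0$ in probability as $k\to\infty$, uniformly in $n$. This gives the upper bound.
\end{proof}

\section{Tightness: $\xi\to\infty$ case}\label{sec:inf}

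\begin{proof}[Proof of Theorem~\ref{thm:inf}]
The metrics in question are the $T_n(\cdot,\cdot)$. They are tight because the space of Definition~\ref{def:lsc} is compact. Let $\wt D$ be a subsequential limit. By further extraction and Skorokhod's theorem, we may assume that the convergence is almost sure, and that $T_n(\acr A)$ converges a.s.\ for every rational annulus $A$. By Propositions~\ref{prop:up} and~\ref{prop:low}, all these limits lie in $(0,\infty)$.

Any two distinct points are separated by a closed rational annulus. So Definition~\ref{def:lsc}(ii) shows that $\wt D$ is positive off the diagonal. By Definition~\ref{def:lsc}(i) and compactness, $\wt D(\partial B_1,\partial B_2)\le\lim_nT_n(\acr\A_{1,2}(0))<\infty$. Finally, $\wt D$ is symmetric and vanishes on the diagonal. It is therefore a metric if it satisfies the triangle inequality.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:median}
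For every $\xi>0$, the random variable $X=D_h^\xi(0,1)$ has a unique median.
\end{lemma}

\begin{proof}
If $s<t$ were both medians, then $\p[X\le s]=1/2$ and $\p[s<X<t]=0$. For each $m$, the map $y\mapsto X(h+\sum_{i\le m}y_if_i)$ is a.s.\ continuous. The preimage of $(s,t)$ under it is open, and has measure zero by Fubini's theorem, so it is empty. By connectedness, $1_{X\le s}$ is unchanged by adding finite linear combinations of the $f_i$. This contradicts the zero-one law.
\end{proof}

\end{document}
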